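\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\Hb}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[The Brown--Couto structure theorem]
{An elementary proof of the Brown--Couto structure theorem for
commutative-by-finite Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Couto described the Hopf algebras that are extensions of an affine
commutative Hopf algebra $A$ by a finite-dimensional semisimple and
cosemisimple Hopf algebra $\Hb$. We give a short proof of their theorem, in
every characteristic, from textbook facts alone. The starting point is that the
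matrix coefficients of the adjoint action on $A$ are central in $\Hb^*$. We
prove the prime case directly, and then all thirteen parts of the general
theorem. Several conclusions come out stronger.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. Affine means finitely generated as a
$k$-algebra, and $X^+=X\cap\ker\eps$. We study the following situation.
\begin{itemize}
\item[$(*)$] The Hopf algebra $H$ is a finite left or right module over an
affine commutative normal Hopf subalgebra $A$, and $\Hb=H/A^+H$ is semisimple
and cosemisimple.
\end{itemize}
Brown and Couto determined the structure of such algebras in
\cite[Theorem 7.2]{BC}; see also \cite{Co}. Their headline result,
\cite[Theorem 1.1]{BC}, is the case where $H$ is prime. We prove it in the
following form.

\begin{theorem}\label{A}
Assume $(*)$ and let $H$ be prime. Let $D$ be the centralizer of $A$ in $H$.
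Then $A\subseteq D$ are smooth affine commutative domains, and $D$ is a normal
Hopf subalgebra of $H$. Moreover:
\begin{enumerate}
\item The Hopf quotient $H/D^+H$ of $\Hb$ is the group algebra of a finite
group $\Gamma$ whose order is a unit in $k$.
\item The adjoint actions of $H$ on $A$ and on $D$ factor through faithful
actions of $\Gamma$.
\item $H$ is strongly $\Gamma$-graded with identity component $D$. If $H$ is
pointed, it is a crossed product $D\#_\sigma k\Gamma$.
\end{enumerate}
\end{theorem}

In \cite{BC}, $D$ is only shown to be a left coideal subalgebra stable under
the left adjoint action, and the action on $D$ is through a possibly larger
group $\Lambda\twoheadrightarrow\Gamma$. Theorem~\ref{A} contains that
statement, with $\Lambda=\Gamma$. The general theorem is Theorem~\ref{B} in
Section~\ref{general}.

\subsection*{The known proof}
The only earlier proof we know is that of \cite{BC}, which deduces the prime
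case from the general one. It rests on:
\begin{itemize}
\item the theorem of Etingof--Walton and Skryabin that actions of
finite-dimensional cosemisimple Hopf algebras on commutative domains factor
through groups \cite{EW,Sk17};
\item Skryabin's orbit theory and the Skryabin--Van Oystaeyen semiprimeness
theorem \cite{Sk10,SvO};
\item the Wu--Zhang theorem that affine noetherian PI Hopf algebras are
Gorenstein and Cohen--Macaulay \cite{WZ}, and the structure theory of
homologically homogeneous rings \cite{BH,SZ};
\item Skryabin's theorem that coideal subalgebras of finite-dimensional Hopf
algebras are Frobenius \cite{Sk07};
\item faithful flatness and normal basis theorems, among them \cite{MS,Sch},
and the intersection theorem for polycentral ideals.
\end{itemize}
Skryabin has since proved faithful flatness in much greater generality
\cite{Sk20}, which improves one of these inputs.

\subsection*{What is new}
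Our proof uses none of these results, and no result of \cite{BC}. The main point
is Lemma~\ref{group}: a two-line calculation shows that the adjoint action on
$A$ is a group action, even when $A$ is not reduced. Thus $H$ is group-graded
from the outset, and the rest is elementary ring theory.
Sections~\ref{lemmas} and~\ref{primecase} contain the whole proof of
Theorem~\ref{A}. Two further lemmas give the general case.

We keep two ideas from \cite{BC}: to define $D$ as an algebra of coinvariants,
and to prove commutativity modulo $\bigcap_i(D^+)^i$. The identity behind
Lemma~\ref{group} is the Yetter--Drinfeld condition for a trivial coaction. The
strong grading in Lemma~\ref{grading} is well known (compare
\cite[Lemma 5.3]{GZ}). The use of integrals in Lemma~\ref{split} is standard in
Hopf--Galois theory and goes back to Kreimer and Takeuchi \cite{KT}. We prove
all of these in the form needed.

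\subsection*{Textbook facts}
Besides basic ring and coalgebra theory, Theorem~\ref{A} needs only (F1) and
(F2) below. The other two facts are for Theorem~\ref{B}.
\begin{itemize}
\item[(F1)] Let $A$ be an affine commutative Hopf algebra with nilradical $N$.
Then $A/N$ is a finite product of smooth domains of equal dimension. Both $N$
and the unique minimal prime $P\subseteq A^+$ are Hopf ideals
\cite[Chapters 6 and 11]{Wa}.
\item[(F2)] A finite-dimensional subbialgebra of a Hopf algebra is a Hopf
subalgebra \cite[Chapter 7]{Ra}.
\item[(F3)] A finite-dimensional semisimple and cosemisimple Hopf algebra $K$
has unique two-sided integrals $t\in K$ and $\lambda\in K^*$ with
$\eps(t)=\lambda(1)=1$. They satisfy $S(t)=t$ and $\lambda(t)\ne0$. Also, Hopf
modules over any Hopf algebra are free \cite[Chapters 1 and 2]{Mo}.
\item[(F4)] Let $G'$ be a closed subgroup scheme of an affine algebraic group
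scheme $G$. Then $G/G'$ is a scheme of finite type and dimension
$\dim G-\dim G'$, whose global functions are the right $G'$-invariant functions
on $G$. The map $G\to G/G'$ is faithfully flat, with fibre $G'$ over the base
point \cite[III, \S3]{DG}.
\end{itemize}

\section{Four lemmas}\label{lemmas}

We write $\Delta(h)=h_1\otimes h_2$, and $\bar h$ for the image of $h$ in
$\Hb$. The adjoint actions are $h\la x=h_1xS(h_2)$ and $x\ra h=S(h_1)xh_2$. A
subspace is \emph{left stable} or \emph{right stable} if it is preserved by the
first or the second, and a Hopf subalgebra is normal if it is both. We have
\begin{gather}
hx=(h_1\la x)h_2,\qquad xh=h_1(x\ra h_2),\label{move}\\
\Delta(h\la x)=h_1x_1S(h_3)\otimes(h_2\la x_2),\qquad
\Delta(x\ra h)=(x_1\ra h_2)\otimes S(h_1)x_2h_3.\label{YD}
\end{gather}

Let $A$ be a commutative normal Hopf subalgebra and $I\subseteq A$ a left and
right stable ideal. By \eqref{move}, $IV=VI$ for every subcoalgebra $V$ of $H$.
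So $IH=HI$ is an ideal, and it is a Hopf ideal if $I$ is one. Taking $I=A$ and
$V$ finite-dimensional shows that under $(*)$, $H$ is a finite $A$-module on
both sides. Since $A$ is commutative, both adjoint actions on $A$ factor
through $H/A^+H$.

For a Hopf surjection $\phi\colon H\to K$, put
$H^{\co K}=\{h: h_1\otimes\phi(h_2)=h\otimes1\}$. These right coinvariants form
a left coideal subalgebra, which is left stable by \eqref{YD}. Symmetrically,
the left coinvariants form a right stable right coideal subalgebra.

\begin{lemma}\label{group}
Assume $(*)$. Then $\Hb$ has a Hopf quotient $k\Omega$, where $\Omega$ is a
finite group of order invertible in $k$, such that both adjoint actions on $A$
factor through faithful actions of $\Omega$. These actions are by algebra
automorphisms preserving $\eps$, and
\begin{equation}\label{leftright}
S(\omega\la a)=S(a)\ra\omega^{-1}\qquad(\omega\in\Omega,\ a\in A).
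\end{equation}
\end{lemma}

\begin{proof}
Every $b\in A$ satisfies $b_1\otimes\bar b_2=b\otimes1$. For $b=a\ra h$ this
says, by \eqref{YD},
\[
(a\ra h_2)\otimes S(\bar h_1)\bar h_3=(a\ra h)\otimes1.
\]
Replace $h$ by $h_2$ and multiply the second factor on the left by $\bar h_1$:
\[
(a\ra h_1)\otimes\bar h_2=(a\ra h_2)\otimes\bar h_1.
\]
So the matrix coefficients $\bar h\mapsto\xi(a\ra h)$, for $a\in A$ and
$\xi\in A^*$, are central in $\Hb^*$. They span a subcoalgebra, so by (F2) the
algebra $F$ that they generate is a central Hopf subalgebra. The centre of the
semisimple algebra $\Hb^*$ is reduced. Hence $F$ is the algebra of functions on
a finite group $\Omega$.

The right action factors through the dual surjection $\Hb\to F^*=k\Omega$. It
makes $A$ a $k\Omega$-module algebra, so $\Omega$ acts by automorphisms, and
these preserve $\eps$. An element of $\Omega$ that acts trivially agrees with
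$1$ on the generators of $F$, so it equals $1$. The quotient $k\Omega$ of $\Hb$
is semisimple, so $|\Omega|\neq0$ in $k$. Finally,
$S(h\la a)=S(a)\ra S(h)$ and $S$ is bijective on $A$. This gives
\eqref{leftright} and the claims about the left action.
\end{proof}

\begin{lemma}\label{grading}
Let $\alpha\colon H\to k\Gamma$ be a Hopf surjection from any Hopf algebra onto
a group algebra. Put
\[
H_\gamma=\{h:h_1\otimes\alpha(h_2)=h\otimes\gamma\},\qquad
D=H^{\co k\Gamma},\qquad J=\textstyle\bigcap_i(D^+)^i.
\]
\begin{enumerate}
\item[(a)] $H=\bigoplus_\gamma H_\gamma$ is strongly graded with identity
component $D$. Hence $H$ is projective and faithfully flat over $D$ on both
sides.
\item[(b)] $\ker\alpha=D^+H=HD^+$, and $JH$ is a Hopf ideal.
\item[(c)] If $H$ is pointed, each $H_\gamma$ contains a grouplike element, so
$H$ is a crossed product $D\#_\sigma k\Gamma$.
\item[(d)] If $(*)$ holds and $\alpha$ factors through $\Hb$, then
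$A\subseteq D$ and $D/A^+D$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $k\Gamma$-comodule algebra is a $\Gamma$-graded algebra. Each $H_\gamma$
is a left coideal on which $\alpha(h)=\eps(h)\gamma$. As $\alpha$ is onto, some
$u\in H_\gamma$ has $\eps(u)=1$. Then $1=S(u_1)u_2\in HH_\gamma$, and taking
identity components gives $1\in H_{\gamma^{-1}}H_\gamma$. So the grading is
strong, and each $H_\gamma$ is an invertible $D$-bimodule.

(b) By (a), every graded ideal $I$ satisfies $I=(I\cap D)H=H(I\cap D)$. This
applies to $\ker\alpha=\bigoplus_\gamma H_\gamma^+$. Therefore
$(\ker\alpha)^i=(D^+)^iH$ has identity component $(D^+)^i$, and so
$\bigcap_i(\ker\alpha)^i=JH$. The intersection of the powers of a Hopf ideal
$I$ is a Hopf ideal, because
$\Delta(I^{2i})\subseteq I^i\otimes H+H\otimes I^i$.

(c) In a pointed coalgebra, every nonzero left coideal contains a
one-dimensional left coideal, and hence a grouplike. Grouplikes are units, and
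a graded algebra with a unit in every degree is a crossed product.

(d) Clearly $A\subseteq D$. So $A^+H$ is a graded ideal, and $\Hb$ is graded
with identity component $D/A^+D$. If $d$ lies in this component, then $d=dyd$
for some $y\in\Hb$, since $\Hb$ is semisimple. We may replace $y$ by its
identity component. Thus $D/A^+D$ is von Neumann regular and
finite-dimensional, hence semisimple.
\end{proof}

\begin{lemma}\label{centralizer}
Let $H$, $\alpha$ and $D$ be as in Lemma~\ref{grading}. Let $A\subseteq D$ be a
commutative normal Hopf subalgebra of $H$ on which both adjoint actions factor,
via $\alpha$, through faithful actions of $\Gamma$. Suppose that no nonzero
element of $A$ is a zero divisor in $H$. Then $D$ is the centralizer of $A$,
and $D$ is a normal Hopf subalgebra.
\end{lemma}

\begin{proof}
By \eqref{move}, $au=u(a\ra\gamma)$ for $a\in A$ and $u\in H_\gamma$. So an
element with homogeneous components $u_\gamma$ centralizes $A$ if and only if
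$u_\gamma(a\ra\gamma-a)=0$ for all $a$ and $\gamma$. This holds if and only if
$u_\gamma=0$ for all $\gamma\ne1$. Thus $D$ is the centralizer.

The same argument, applied to the grading defined by
$h\mapsto\alpha(h_1)\otimes h_2$ and to the left action, shows that the
centralizer is also the algebra of left coinvariants. So $D$ is left and right
stable, and $\Delta(D)\subseteq(H\otimes D)\cap(D\otimes H)=D\otimes D$.
Finally, $S(D)$ centralizes $S(A)=A$, so $S(D)\subseteq D$.
\end{proof}

\begin{lemma}\label{krull}
Let $(D,\eps)$ be an augmented algebra that is a finite module over a central
noetherian subalgebra $A$, with $D/A^+D$ semisimple. Put
$J=\bigcap_i(D^+)^i$. Then $D/J$ is commutative, and $xJ=0$ for some $x\in D$
with $\eps(x)=1$.
\end{lemma}

\begin{proof}
By semisimplicity there is $e\in D$ with $\eps(e)=1$ and $eD^+\subseteq A^+D$.
For $d\in D^+$,
\[
d=ed+(1-e)d\in A^+D+(D^+)^2=A^++(D^+)^2.
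\]
By induction $D=A+(D^+)^i$ for all $i$. So every commutator lies in $J$.

Since $A$ is central, induction also gives $e^i(D^+)^i\subseteq(A^+)^iD$. For
large $i$, the Artin--Rees lemma for the $A$-modules $J\subseteq D$
\cite[10.9]{AM} shows that $y=e^i$ satisfies
\[
yJ\subseteq J\cap(A^+)^iD\subseteq A^+J.
\]
By the determinant trick \cite[2.4]{AM}, $J$ is killed by some
$x=y^m+a_1y^{m-1}+\dots+a_m$ with all $a_j\in A^+$. Clearly $\eps(x)=1$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{primecase}

Let $\Gamma=\Omega$ be the group of Lemma~\ref{group}, and put
$D=H^{\co k\Gamma}$. By \eqref{move}, the $\Gamma$-fixed elements of $A$ are
central in $H$.

\emph{Step 1: $A$ is a smooth domain.} The nilradical $N$ of $A$ is preserved
by automorphisms, so it is left and right stable. Hence $NH=HN$ is a nilpotent
ideal, and $N=0$. By (F1), $A$ is a finite product of smooth domains. Its
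unique primitive idempotent with counit $1$ is fixed by $\Gamma$. This
idempotent is therefore central in the prime ring $H$, so it equals $1$.

\emph{Step 2: $D$ is the centralizer of $A$, and a normal Hopf subalgebra.} A
nonzero $a\in A$ divides the nonzero central element
$\prod_\gamma(a\ra\gamma)$. As $H$ is prime, $a$ is not a zero divisor in $H$.
Now apply Lemma~\ref{centralizer}.

\emph{Step 3: $D$ is commutative.} Lemma~\ref{krull} applies, by
Lemma~\ref{grading}(d). The ideal $JH$ of the prime ring $H$ is killed by
$x\ne0$. So $J=0$, and $D=D/J$ is commutative.

\emph{Step 4.} The algebra $D$ is finite over $A$, hence affine, and
$H/D^+H=k\Gamma$ by Lemma~\ref{grading}(b). So $(*)$ holds with $D$ in place of
$A$. By Step~1, $D$ is a smooth domain. As $D$ is commutative, the adjoint
actions on it factor through $H/D^+H=k\Gamma$. The group $\Gamma$ acts
faithfully on $D$ because it does so on $A$. Part (3) is
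Lemma~\ref{grading}(a),(c). \qed

\section{The general theorem}\label{general}

We keep the numbering of \cite[Theorem 7.2]{BC}. We say that an algebra
\emph{has both dimensions $n$} if its Gelfand--Kirillov and global dimensions
equal $n$. A noetherian algebra of finite global dimension that is finite over
its centre is \emph{homologically homogeneous} if simple modules with the same
annihilator in the centre have the same projective dimension.

\begin{theorem}\label{B}
Assume $(*)$. Let $n=\GKdim H=\dim A$, and let $N\subseteq P$ be as in
\textup{(F1)}.
\begin{enumerate}
\item $N$ and $P$ are left and right stable Hopf ideals of $A$. The ideals $NH$
and $PH$ are semiprime Hopf ideals, and $NH$ is the nilradical of $H$.
\item For $I\in\{N,P\}$, the pair $A/I\subseteq H/IH$ satisfies $(*)$ and is a
faithfully flat $\Hb$-Galois extension of algebras with both dimensions $n$.
\item Exactly one of the minimal primes $Q_1,\dots,Q_m$ of $H$, say $Q_1$, lies
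in $H^+$, and it contains $P$. The natural maps give
\[
H/NH\cong\prod_iH/Q_i,\qquad H/PH\cong\prod_{Q_i\supseteq P}H/Q_i.
\]
Each $H/Q_i$ has both dimensions $n$, and $Q_i\cap A=P$ if $Q_i\supseteq P$.
\item There is a chain $C\subseteq B\subseteq A\subseteq D\subseteq H$ of left
stable left coideal subalgebras, as follows.
\begin{enumerate}
\item[(i)] $C=A^{\co A/N}$ is local Frobenius, $C^+A=N$, and $A$ is free over
$C$.
\item[(ii)] $B=A^{\co A/P}$ satisfies $B^+A=P$, and $A$ is faithfully flat over
$B$.
\item[(iii)] $D=H^{\co k\Gamma}$, for a Hopf quotient $k\Gamma$ of $\Hb$ such
that both adjoint actions on $A/P$ factor through faithful actions of $\Gamma$.
The kernel of $H\to k\Gamma$ is $D^+H=HD^+$, and $H$ is left and right
faithfully flat over $D$.
\end{enumerate}
\item $D/A^+D$ is semisimple.
\item $A/P$ is central in $D/PD$.
\item $D/ND$ is homologically homogeneous, and is a finite product of prime
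algebras with both dimensions $n$.
\item Exactly one minimal prime $L$ of $D$ lies in $D^+$. It satisfies
$L\cap A=P$ and $L=\bigl(\bigcap_i(D^+)^i\bigr)+ND$.
\item $D/L$ is an affine commutative domain of global dimension $n$.
\item $L$ is left stable and $LH$ is a Hopf ideal. The algebra $D/L$ is a
normal Hopf subalgebra of $H/LH$, finite over the Hopf subalgebra $A/P$. The
adjoint actions of $H/LH$ on $D/L$ factor through faithful actions of $\Gamma$.
\item $NH\subseteq PH\subseteq LH=Q_1$, and $Q_1\cap D=L$.
\item $E=H^{\co H/LH}$ is a left stable left coideal subalgebra with
$B\subseteq E\subseteq D$. It equals
$D^{\co D/L}=\{d\in D:d_1\otimes(d_2+L)=d\otimes1\}$.
\item If $H$ is pointed, then $H$ is left and right faithfully flat over $E$,
and there are crossed product decompositions $H\cong A\#_\sigma\Hb$ and
$H/Q_1\cong(D/L)\#_\tau k\Gamma$.
\end{enumerate}
\end{theorem}

A faithful action of $\Gamma$ is the same as an inner faithful action of
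$k\Gamma$, the term used in \cite{BC}. Three conclusions are stronger than
there. In (4), they have $C^+A\subseteq N$ and $B^+A+N=P$, with $A$ flat over
$B$. In (10), they have a coideal subalgebra and a possibly larger group. In
(11), they prove $LH=Q_1$ only for pointed $H$; the general case is part of
\cite[Questions 7.4(2)]{BC}.

\subsection*{Two more lemmas}
In both lemmas we assume $(*)$ and let $R=H^{\co k\Gamma}$, where $k\Gamma$ is
any group algebra that is a Hopf quotient of $\Hb$. The trivial group gives
$R=H$.

\begin{lemma}\label{split}
\leavevmode
\begin{enumerate}
\item[(a)] A surjection of $R$-modules that splits over $A$ splits over $R$.
\item[(b)] $A=H^{\co\Hb}$ is an $A$-bimodule summand of $H$, and $H$ is left
and right projective over $A$. The extension $A\subseteq H$ is faithfully flat
and $\Hb$-Galois.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\beta\colon H\otimes_AH\to H\otimes\Hb$,
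$x\otimes y\mapsto xy_1\otimes\bar y_2$, is bijective, with inverse
$x\otimes\bar y\mapsto xS(y_1)\otimes y_2$.

(a) By Lemma~\ref{grading}(d) there is $e\in R$ with $\eps(e)=1$ and
$eR^+\subseteq A^+R$. Put $w=S(e_1)\otimes e_2=\beta^{-1}(1\otimes\bar e)$.
Since $R$ is a left coideal, every $r\in R$ satisfies
\[
\beta(wr)=r_1\otimes\bar e\,\bar r_2=r\otimes\bar e=\beta(rw).
\]
So $wr=rw$. Let $q\colon H\to R$ be the projection onto the identity component,
an $R$-bimodule map. Then $(q\otimes q)(w)=\sum x_i\otimes y_i\in R\otimes_AR$
commutes with $R$, and $\sum x_iy_i=q(S(e_1)e_2)=1$. If $s$ is an $A$-linear
section of a surjection of left $R$-modules, then $v\mapsto\sum x_is(y_iv)$ is
an $R$-linear section. Right modules are treated symmetrically.

(b) Take $t$ and $\lambda$ for $\Hb$ as in (F3), and put $A'=H^{\co\Hb}$. The
map $\theta(h)=h_1\lambda(\bar h_2)$ is an $A'$-bimodule projection of $H$ onto
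$A'$. So $A'\otimes_AA'$ embeds in $H\otimes_AH$, and there $\beta$ is
$x\otimes y\mapsto xy\otimes1$. Hence $A'\otimes_AA'\cong A'$. By \eqref{move},
$A$ is central in $A'$. So for each maximal ideal $\mathfrak m$ of $A$, the
number $\dim A'/\mathfrak mA'$ equals its own square, and therefore
$A'=A+\mathfrak mA'$. By Nakayama's lemma, $A'=A$.

Now take $R=H$ in the proof of (a), so that $\bar e=t$. Applying
$x\otimes y\mapsto x\theta(y)$ and $x\otimes y\mapsto\theta(x)y$ to $wh=hw$
gives
\[
S(e_1)\,\theta(e_2h)=\lambda(t)h,\qquad
\theta(hS(e_1))\,e_2=\lambda(S(t))h\qquad(h\in H).
\]
As $\lambda(S(t))=\lambda(t)\ne0$, these formulas provide dual bases for $H_A$
and ${}_AH$. A projective module with $A$ as a summand is faithfully flat, and
$\beta$ is the Galois map.
\end{proof}

\begin{lemma}\label{product}
Suppose that $A$ is reduced, of dimension $n$. Then $R$ is homologically
homogeneous, and is a finite product of prime algebras with both dimensions
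$n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be as in Lemma~\ref{group}. The algebra $Z=A^\Omega$ is affine and
central, and $A$ and $R$ are finite $Z$-modules. As a summand of $H$, $R$ is
projective over $A$.

Invert the elements of $Z$ that are not zero divisors in $A$. Then $R$ embeds
in its localization $\widetilde R$. Taking norms shows that the localization of
$A$ is its total ring of fractions, a finite product of fields. So every
surjection of $\widetilde R$-modules splits over $A$, hence over $R$ by
Lemma~\ref{split}(a), hence over $\widetilde R$. Thus $\widetilde R$ is
semisimple.

We claim that every central idempotent $f$ of $\widetilde R$ lies in $R$.
Choose one of the inverted elements $z$ with $zf\in R$. Let $\mathfrak p$ be a
height one prime of $A$, and localize at $\mathfrak q=\mathfrak p\cap Z$. The
primes of $A$ over $\mathfrak q$ are the $\Omega$-conjugates of $\mathfrak p$,
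so $A_{\mathfrak q}$ is a finite product of Dedekind domains by (F1). The
finite torsion-free $A_{\mathfrak q}$-module $R_{\mathfrak q}f$ is therefore
projective. By Lemma~\ref{split}(a), the surjection
$R_{\mathfrak q}\to R_{\mathfrak q}f$ has an $R$-linear section $s$. In
$\widetilde R_{\mathfrak q}$ we have
\[
z\,s(f)=s(zf\cdot f)=zf\,s(f)=zf,
\]
so $f=s(f)\in R_{\mathfrak q}$. Hence the ideal $\{a\in A:af\in R\}$ lies in no
height one prime. Since $A$ is a product of normal domains and $R$ is a summand
of a free $A$-module, $f\in R$.

Thus $R=\prod Rf$, where $f$ runs over the primitive central idempotents of
$\widetilde R$. Each $Rf$ is prime, because its central localization
$\widetilde Rf$ is simple. It is a nonzero finite projective $A$-module, so it
has Gelfand--Kirillov dimension $n$.

By Lemma~\ref{split}, an $R$-module is projective if and only if it is
projective over $A$. Applying this to syzygies gives $\pd_RM=\pd_AM$ for every
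$R$-module $M$. By (F1) this number is at most $n$, and it equals $n$ when
$0<\dim_kM<\infty$. Simple $R$-modules are finite-dimensional, since $R$ is
finite over $Z$. The remaining claims follow.
\end{proof}

\subsection*{Proof of Theorem \ref{B}}
\leavevmode

\emph{Parts (1)--(3), (4)(iii) and (5)--(7).}
The group $\Omega$ of Lemma~\ref{group} preserves $A^+$, and hence $N$ and $P$.
So these Hopf ideals are left and right stable. By \eqref{leftright}, the two
actions of $\Omega$ on $A/P$ have the same kernel. Let $\Gamma$ be the quotient
of $\Omega$ by this kernel, and put $D=H^{\co k\Gamma}$. Lemma~\ref{grading}
gives (4)(iii) and (5).

For $I\in\{N,P\}$, the Hopf ideal $IH=HI$ is graded, with $IH\cap D=ID$. Also
$IH\cap A=I$ by Lemma~\ref{split}(b). So $A/I\subseteq H/IH$ satisfies $(*)$
with the same $\Hb$, and the identity component of $H/IH$ is $D/ID$.
Lemmas~\ref{split} and~\ref{product} now give (2) and (7). They also give (1),
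since $NH$ is nilpotent. For $a\in A$ and $d\in D$ we have
$ad=d_1(a\ra d_2)\equiv da$ modulo $PH$, which gives (6).

As $NH$ is nilpotent, the prime factors of the product $H/NH$ are the algebras
$H/Q_i$. So $H^+$ contains exactly one $Q_i$, say $Q_1$. The ideal $P/N$ is
generated by an $\Omega$-fixed idempotent, which is central in $H/NH$. So
$H/PH$ is the product of those $H/Q_i$ with $Q_i\supseteq P$. These include
$H/Q_1$, because $PH\subseteq H^+$. Each of them is a nonzero projective module
over the domain $A/P$, so $Q_i\cap A=P$ for these $i$. This proves (3). The
same argument for $D$ shows that $D^+$ contains exactly one minimal prime $L$,
and that $L\cap A=P$.

\emph{Parts (8) and (9).}
Put $J=\bigcap_i(D^+)^i$ and $J'=\bigcap_i\bigl((D^+)^i+PD\bigr)$. Apply
Lemma~\ref{krull} to $A/P\subseteq D/PD$. It shows that $D/J'$ is commutative
and that $xJ'\subseteq PD$ for some $x\in D$ with $\eps(x)=1$. The prime $L$
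contains $PD$ but not $x$, so $J'\subseteq L$. By (7), $L/ND$ is generated by
an idempotent. This lifts to an idempotent of $D$, which lies in
$L\subseteq D^+$ and hence in $J$. Therefore
\[
L\subseteq J+ND\subseteq J'\subseteq L.
\]
This proves (8). The algebra $D/L$ is commutative, prime and finite over $A$,
and it is a direct factor of $D/ND$. This proves (9).

\emph{Parts (10) and (11).}
By Lemma~\ref{grading}(b), $LH=JH+NH$ is a graded Hopf ideal. So $L=LH\cap D$
is left stable. Put $H'=H/LH$. By Lemma~\ref{grading}(a), $H'$ is projective on
both sides over its identity component, the domain $D/L\supseteq A/P$. So
Lemma~\ref{centralizer} applies: $D/L$ is the centralizer of $A/P$ in $H'$, and
it is a normal Hopf subalgebra. As it is commutative, the adjoint actions on it
factor through $H'/(D/L)^+H'=k\Gamma$. The group $\Gamma$ already acts
faithfully on $A/P$. This proves (10).

The centre of $H'$ lies in the domain $D/L$, so $H'$ has no nontrivial central
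idempotent. Being a quotient of $\prod_iH/Q_i$, it is a quotient of a single
factor. Thus $Q_i\subseteq LH\subseteq H^+$ for some $i$, and necessarily
$i=1$. Conversely, $xLH\subseteq PH\subseteq Q_1$ and $x\notin Q_1$, so
$LH\subseteq Q_1$. This proves (11).

\emph{Parts (12) and (4)(i),(ii).}
Since $LH\subseteq D^+H$, we have $E\subseteq D$. The equalities $LH\cap D=L$
and $LH\cap A=P$ give $E=D^{\co D/L}$ and $B=A\cap E$. This proves (12).
Likewise $C=A\cap H^{\co H/NH}$. So $C\subseteq B$ are left stable left coideal
subalgebras.

Apply (F4) to $G=\operatorname{Spec}A$ and its subgroups
$\operatorname{Spec}A/N$ and $\operatorname{Spec}A/P$. The quotients have
dimension zero, so they are the finite schemes $\operatorname{Spec}C$ and
$\operatorname{Spec}B$. Hence $A$ is faithfully flat over $C$ and $B$, with
$C^+A=N$ and $B^+A=P$. As $C^+$ is nilpotent, $C$ is artinian local, so flat
$C$-modules are free. The group scheme $G$ acts on $C$ by left translation, and
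compatibly on the $C$-module $C^*$. Thus $A\otimes_CC^*$ is a Hopf module over
$A$, and so it is free. By faithful flatness $C^*$ is flat over $C$, hence
free. Comparing dimensions gives $C^*\cong C$, so $C$ is Frobenius.

\emph{Part (13).}
Let $H$ be pointed. Then its quotients $H/Q_1$ and $\Hb$ are pointed. Being
also cosemisimple, $\Hb$ is a group algebra $kU$. Lemma~\ref{grading}(c),
together with $H^{\co\Hb}=A$, gives both crossed product decompositions.

Write $H=\bigoplus_{u\in U}Ag_u$ with $g_u$ grouplike of degree $u$. Each
$Ag_u=g_uA$ is a subcoalgebra, so $E=\bigoplus_u(E\cap Ag_u)$. Let $T$ be the
set of $u$ for which the left coideal $E\cap Ag_u$ is nonzero. For $u\in T$
this coideal contains a grouplike, which we take as $g_u$. It maps to $1$ in
$H/LH$, so $g_u^{-1}\in E$ as well. Hence $T$ is a subgroup, and
$E=\bigoplus_{u\in T}Bg_u=\bigoplus_{u\in T}g_uB$. The algebra
$H_T=\bigoplus_{u\in T}Ag_u$ is therefore $A\otimes_BE$ as a right $E$-module
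and $E\otimes_BA$ as a left $E$-module. By (4)(ii) it is faithfully flat over
$E$ on both sides. So is $H$, which is free over $H_T$ on both sides. \qed

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to
Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BC} K.~A. Brown and M.~Couto, \emph{Affine commutative-by-finite Hopf
algebras}, J. Algebra \textbf{573} (2021), 56--94. Numbering refers to
arXiv:1907.10527.

\bibitem{BH} K.~A. Brown and C.~R. Hajarnavis, \emph{Homologically homogeneous
rings}, Trans. Amer. Math. Soc. \textbf{281} (1984), 197--208.

\bibitem{Co} M.~Couto, \emph{Commutative-by-finite Hopf algebras and their
finite dual}, PhD thesis, University of Glasgow, 2019.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I},
Masson and North-Holland, 1970.

\bibitem{EW} P.~Etingof and C.~Walton, \emph{Semisimple Hopf actions on
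commutative domains}, Adv. Math. \textbf{251} (2014), 47--61.

\bibitem{GZ} K.~R. Goodearl and J.~J. Zhang, \emph{Noetherian Hopf algebra
domains of Gelfand--Kirillov dimension two}, J. Algebra \textbf{324} (2010),
3131--3168.

\bibitem{KT} H.~F. Kreimer and M.~Takeuchi, \emph{Hopf algebras and Galois
extensions of an algebra}, Indiana Univ. Math. J. \textbf{30} (1981), 675--692.

\bibitem{Mo} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings},
CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.

\bibitem{MS} E.~F. M\"uller and H.-J. Schneider, \emph{Quantum homogeneous
spaces with faithfully flat module structures}, Israel J. Math. \textbf{111}
(1999), 157--190.

\bibitem{Ra} D.~E. Radford, \emph{Hopf Algebras}, World Scientific, 2012.

\bibitem{Sch} H.-J. Schneider, \emph{Normal basis and transitivity of crossed
products for Hopf algebras}, J. Algebra \textbf{152} (1992), 289--312.

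\bibitem{Sk07} S.~Skryabin, \emph{Projectivity and freeness over comodule
algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem{Sk10} S.~Skryabin, \emph{Hopf algebra orbits on the prime spectrum of
a module algebra}, Algebr. Represent. Theory \textbf{13} (2010), 1--31.

\bibitem{Sk17} S.~Skryabin, \emph{Finiteness of the number of coideal
subalgebras}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2859--2869.

\bibitem{Sk20} S.~Skryabin, \emph{Flatness of Noetherian Hopf algebras over
coideal subalgebras}, arXiv:2001.02848.

\bibitem{SvO} S.~Skryabin and F.~Van Oystaeyen, \emph{The Goldie theorem for
$H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

\bibitem{SZ} J.~T. Stafford and J.~J. Zhang, \emph{Homological properties of
(graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem{Wa} W.~C. Waterhouse, \emph{Introduction to Affine Group Schemes},
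Graduate Texts in Mathematics 66, Springer, 1979.

\bibitem{WZ} Q.-S. Wu and J.~J. Zhang, \emph{Noetherian PI Hopf algebras are
Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

\end{thebibliography}

\end{document}
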